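\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[scale=0.75]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Uniqueness for anisotropic stiffness tensors\\ in fractional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for the fractional elasticity operator of Covi, de Hoop and Salo without assuming that the stiffness tensor is isotropic or smooth. For a homogeneous exterior, partial Dirichlet-to-Neumann data determine a tensor among all admissible bounded measurable anisotropic tensors, with no gauge, in three cases: its values satisfy an explicit generic algebraic condition, it is piecewise analytic, or it is isotropic. If the exterior contains finitely many suitable known patches, a single measurement determines every admissible tensor. The proofs replace the fractional Liouville reduction by a reduction to a local elliptic system in nondivergence form.
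\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$ and $s\in(0,1)$. This article concerns the fractional elasticity operator
\[
\mathbf E^su:=(\nabla\cdot)^s\big(C^{1/2}(x):C^{1/2}(y)(\nabla^su+\nabla^su^T)\big)
\]
of Covi, de Hoop and Salo \cite{CdHS}. We allow the stiffness tensor $C$ to be bounded measurable and fully anisotropic, so that for $n=3$ there are $21$ unknown functions. Given a bounded open set $\Omega\subset\R^n$ with exterior $\Omega_e:=\R^n\setminus\overline\Omega$, the direct problem is
\begin{equation}\label{direct}
\mathbf E^su=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e,
\end{equation}
and the Dirichlet-to-Neumann (DN) map is $\Lambda_Cf:=\mathbf E^su|_{\Omega_e}$. For nonempty open sets $W_1,W_2\subset\Omega_e$ the inverse problem reads:

\medskip
\textbf{Q:} \emph{Is $C$ determined by the measurements $\Lambda_Cf|_{W_2}$, $f\in C_c^\infty(W_1)$?}
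\medskip

The main theorem of \cite{CdHS} gives a positive answer when the two tensors being compared are isotropic, of class $C^{2s+\eps}$, equal to the same constant in $\Omega_e$, and have the same Poisson ratio. The last condition says that one is a scalar function times the other, so a single unknown function is recovered. Our aim is to recover the whole tensor.

For a tensor $T$ with the elastic symmetries and $\xi\in\mathbb C^n$, define the symmetric matrices
\[
T[\xi]_{ik}:=\sum_{j,l}T_{ijkl}\xi_j\xi_l,\qquad \overline T:=\sum_jT[e_j],\qquad \sigma_T(\xi):=(\xi\cdot\xi)\overline T+2s\,T[\xi].
\]
We view tensors as maps on symmetric matrices and write $S\circ S':=\frac12(SS'+S'S)$. Let $C_0$ be the constant exterior tensor and $S_0:=C_0^{1/2}$. For any tensor $S$ put
\[
\tau_S:=\sigma_{S\circ S_0},\qquad \kappa_S:=\sigma_{S^2}.
\]

\begin{Def}\label{def-regular}
A constant positive definite tensor $C=S^2$, with $S>0$, is \emph{regular} if it is a multiple of $C_0$, or if the polynomials $\det\tau_S(\xi)$ and $\tr\big(\adj\tau_S(\xi)\,\kappa_S(\xi)\big)$ are coprime.
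\end{Def}

For all $n$, $s$ and $C_0$, the square roots of the tensors that are not regular lie in an algebraic hypersurface (Lemma \ref{generic}).

We call $C(x)$ \emph{piecewise analytic} if there are finitely many disjoint connected open sets $D_k$ with compact Lipschitz boundaries, whose closures cover $\R^n$, such that each $C|_{D_k}$ extends real analytically to a neighbourhood of $\overline{D_k}$. The sets $D_k$ are not assumed to be known.

\begin{The}\label{main}
Let $n\ge2$, $s\in(0,1)$, let $\Omega\subset\R^n$ be bounded and open, and let $W_1,W_2\subset\Omega_e$ be nonempty and open. Let $C_1,C_2$ satisfy (A1)--(A3) with the same $C_0$, and also (A4) if $W_1\cap W_2=\emptyset$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $C_1(x)$ is regular for almost every $x\in\Omega$, and, if $n\ge5$ and $s>1/2$, $C_1|_\Omega$ extends continuously to $\overline\Omega$;
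\item $C_1$ is piecewise analytic;
\item $C_1$ is isotropic.
\end{enumerate}
If
\begin{equation}\label{data}
\Lambda_{C_1}f|_{W_2}=\Lambda_{C_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1),
\end{equation}
then $C_1=C_2$ almost everywhere.
\end{The}

The assumptions are listed in Section \ref{sec-op}. (A1) and (A2) say that the tensor is bounded and measurable and that the operator has a positive kernel. (A3) says that $C=C_0$ outside $\Omega$. (A4) is a boundary condition, which holds for instance if $C-C_0$ has compact support in $\Omega$. Conditions (i)--(iii) concern $C_1$ only: no smoothness, symmetry or genericity is asked of $C_2$. When $\Omega$ is the interior of its closure, case (iii) contains the theorem of \cite{CdHS}.

We have not been able to remove (i)--(iii) altogether for a homogeneous exterior, and Remark \ref{open} shows where the method stops. These conditions are not needed if suitable known materials are placed in the measurement set. One measurement is then enough.

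\begin{The}\label{single}
Let $C_1,C_2$ satisfy (A1), (A2) and agree almost everywhere outside $\Omega$. Let $U\subset\Omega_e$ be a union of disjoint open balls $U_1,\dots,U_m$. Assume that $C_1^{1/2}$ is a constant $R_a$ on each $U_a$, and that $R_1,\dots,R_m$ span the space of elastic tensors. Fix $f\in C_c^\infty(U)$ which, in each $U_a$, takes each of the values $0,e_1,\dots,e_n$ on some open ball. If $\Lambda_{C_1}f|_U=\Lambda_{C_2}f|_U$, then $C_1=C_2$ almost everywhere.
\end{The}

The tensors $R_a$ may be chosen arbitrarily close to any given positive definite tensor.

The proof of Theorem \ref{main} uses the local operator $N:=\tau_{S(x)}(\partial)$, where $S=C^{1/2}$. We show that the data determine a nonlocal energy of $N\phi$ for every smooth $\phi$, and also the integral of $N\phi$ over $\Omega$. By concentrating $\phi$ at a point, we read off from the energy the rational matrix function $\tau_S\kappa_S^{-1}\tau_S$. For regular tensors its poles fix $S(x)$ up to a scalar factor, and the integrals then fix the factor. In cases (ii) and (iii) we use solutions of $N\phi=0$ instead of concentration. We never need the solutions of \eqref{direct} to be dense in $L^2(\Omega)$.

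\subsection{Motivation and connection to the literature}

Crystals, composites and rocks are anisotropic, and their moduli jump across interfaces. For the classical static problem, uniqueness for smooth isotropic media in three dimensions was announced only recently \cite{OAI,DD}. Anisotropic results such as \cite{CHN} treat piecewise constant tensors and require curved interfaces.

The study of fractional inverse problems goes back to \cite{GSU}, whose unique continuation theorem we use. Li \cite{Li} considered a Lam\'e system with a known fractional part. Fu and Li \cite{FL} recover bounded measurable anisotropic tensors for a different model, $A_C+\kappa(-\Delta)^{s/2}A_C(-\Delta)^{s/2}$, where $A_C$ is the classical elasticity operator. There $C$ enters linearly and an entanglement principle separates the terms. The operator $\mathbf E^s$ is quadratic in $C^{1/2}$ and has no such decomposition. For the scalar anisotropic analogue of $\mathbf E^s$, Covi \cite{C22} proved uniqueness for H\"older coefficients which are assumed to differ by a scalar gauge factor. Uhlmann and Zimmermann \cite{UZ} settled the isotropic fractional conductivity problem for $L^\infty$ coefficients with $W_1=W_2$.

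Several ingredients come from earlier work. The factorization of the kernel through a Riesz potential (Lemma \ref{riesz}) appears in \cite{CdHS,C22}, and a related factorization is combined with unique continuation in \cite{Lin}. Localization at Lebesgue points is used in \cite{UZ,FL}. The proof of Theorem \ref{single} adapts the idea in \cite{UZ} of testing first where the datum vanishes and then where it does not. Algebraic properties of slowness polynomials were used to identify generic stiffness tensors in \cite{dHILV}. The $L^2$ estimate in Lemma \ref{factor} is of the type introduced by Cordes \cite{Cor}.

\subsection{Organization of the rest of the article}

Section \ref{sec-prel} collects facts about tensors and the Riesz kernel. Section \ref{sec-op} defines the operator and the DN map. In Section \ref{sec-red} we derive the two identities satisfied by $N$, and in Section \ref{sec-point} we extract their pointwise content. The main theorems are proved in Section \ref{sec-proof}.

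\section{Preliminaries}\label{sec-prel}

\subsection{Elastic tensors}

Let $\mathbb S$ be the space of real symmetric $n\times n$ matrices with the Frobenius product, and let $v\odot z:=\frac12(v\otimes z+z\otimes v)$. The elastic tensors are the self-adjoint maps on $\mathbb S$. They form a vector space $\T$. The dot product is always bilinear, and $T[\xi]$ and $\sigma_T$ are extended linearly to complex $T$.

Since $v\cdot T[z]w=\langle T(v\odot z),w\odot z\rangle$, we have
\begin{equation}\label{swap}
v\cdot T[z]v=z\cdot T[v]z,\qquad \tr T[\xi]=\xi\cdot\overline T\xi .
\end{equation}
For a fixed real unit vector $\xi$ define $X_Sv:=\big(S(v\odot e_1),\dots,S(v\odot e_n),\sqrt{2s}\,S(v\odot\xi)\big)$. Then
\begin{equation}\label{gram}
\sigma_{S\circ S'}(\xi)=\tfrac12\big(X_S^TX_{S'}+X_{S'}^TX_S\big).
\end{equation}
If $S_0>0$, the map $S\mapsto S\circ S_0$ is a bijection of $\T$, because in an eigenbasis of $S_0$ it multiplies each entry by a positive number.

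\begin{Lem}\label{tensors}
Let $T,T_1,T_2\in\T$.
\begin{enumerate}[(a)]
\item If $T[\xi]=0$ for all $\xi$, then $T=0$.
\item If $T_1[z]>0$ for all real $z\ne0$, and $\sigma_{T_2}=\sigma_{T_1}M$ for a constant real matrix $M$, then $T_2$ is a multiple of $T_1$.
\item If $T[\zeta]v=0$ for all $\zeta,v\in\mathbb C^n$ with $\zeta\cdot\zeta=\zeta\cdot v=0$, then $T[\xi]=\alpha(\xi\cdot\xi)I+\beta\,\xi\otimes\xi$ for some $\alpha,\beta\in\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For fixed $k$, the array $T_{ijkl}$ is symmetric in $i,j$ and antisymmetric in $j,l$. Such an array vanishes.

(b) From $\sum_j\sigma_T(e_j)=(n+2s)\overline T$ we get $\overline{T_2}=\overline{T_1}M$, and hence $T_2[\xi]=T_1[\xi]M$. In particular $M=T_1[e_1]^{-1}T_2[e_1]$ is diagonalizable over $\R$. Let $v,w$ be real eigenvectors with eigenvalues $\lambda,\lambda'$. By \eqref{swap},
\[
\lambda\,v\cdot T_1[w]v=v\cdot T_2[w]v=w\cdot T_2[v]w=\lambda'\,v\cdot T_1[w]v .
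\]
Thus $M$ is scalar, and (a) applies.

(c) For a null vector $\zeta\ne0$ the symmetric matrix $T[\zeta]$ vanishes on $\zeta^\perp$, so it equals $\beta(\zeta)\zeta\otimes\zeta$. By \eqref{swap}, $\beta(\zeta)=\beta(\zeta')$ whenever $\zeta\cdot\zeta'\ne0$. If $\zeta\cdot\zeta'=0$, some null vector is orthogonal to neither. Hence $\beta$ is constant, and it is real by conjugation. The entries of $T[\xi]-\beta\,\xi\otimes\xi$ vanish on the null cone, so this matrix is $(\xi\cdot\xi)M$ with $M\in\mathbb S$. Finally \eqref{swap} gives $|z|^2v\cdot Mv=|v|^2z\cdot Mz$, so $M$ is scalar.
\end{proof}

\subsection{Sobolev spaces and the Riesz kernel}

Displacements and test fields are $\R^n$-valued. We write $\widetilde H^s(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Its elements vanish almost everywhere outside $\Omega$, and the Gagliardo seminorm $[\,\cdot\,]_s$ is an equivalent norm on it. The completion $\dot H^s$ of $C_c^\infty(\R^n)$ under $[\,\cdot\,]_s$ embeds in $L^{2n/(n-2s)}$. Set
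\[
k_T(z):=\frac{T[z]}{|z|^{n+2s+2}},\qquad \Phi(z):=\frac{|z|^{2-n-2s}}{2s(n+2s)(n+2s-2)} .
\]
Then $\Phi$ is locally integrable and $\widehat\Phi(\xi)=c_0|\xi|^{2s-2}$ with $c_0>0$.

\begin{Lem}\label{riesz}
For $T\in\T$ we have $k_T=\sigma_T(\partial)\Phi$ away from the origin, and for $u\in C_c^\infty(\R^n)$
\begin{equation}\label{pv}
\sigma_T(\partial)(\Phi*u)(x)=\frac12\int k_T(h)\big(u(x+h)+u(x-h)-2u(x)\big)\,dh .
\end{equation}
\end{Lem}

\begin{proof}
Differentiation gives $(\delta_{jl}\Delta+2s\partial_j\partial_l)\Phi=z_jz_l|z|^{-n-2s-2}$ for $z\neq0$, which is the first claim. Both sides of \eqref{pv} are therefore convolutions with even distributions that are homogeneous of degree $-n-2s$ and agree away from $0$. Their difference is a combination of derivatives of $\delta_0$ of even order equal to $2s$. It vanishes since $0<2s<2$.
\end{proof}

\begin{Lem}\label{ucp}
Let $h$ be a compactly supported distribution. If $\Phi*h=0$ in a nonempty open set disjoint from the support of $h$, then $h=0$.
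\end{Lem}

\begin{proof}
In that open set $h=0$ and $c_0(-\Delta)^sh=-\Delta(\Phi*h)=0$. By \cite[Theorem 1.2]{GSU}, an element of any $H^r(\R^n)$ which vanishes together with its fractional Laplacian in a nonempty open set is zero.
\end{proof}

\section{The anisotropic fractional elasticity operator}\label{sec-op}

In \cite{CdHS} the fractional gradient $\nabla^su(x,y)$ is a constant times $(u(y)-u(x))\otimes(x-y)|x-y|^{-n/2-s-1}$, and $(\nabla\cdot)^s$ is its adjoint. Let $S:=C^{1/2}$ be the positive square root. After symmetrizing in $x,y$ and dropping a constant depending on $n$ and $s$, the pairing $\langle\mathbf E^su,v\rangle$ becomes
\[
B(u,v):=\frac12\iint(v(x)-v(y))\cdot K(x,y)(u(x)-u(y))\,dx\,dy,\qquad K(x,y):=k_{S(x)\circ S(y)}(x-y).
\]
Let $d(x)$ be the distance from $x$ to $\R^n\setminus\Omega$. Our assumptions are the following, for some $c>0$.
\begin{enumerate}[label=(A\arabic*)]
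\item $C:\R^n\to\T$ is measurable and $c\le C(x)\le c^{-1}$ almost everywhere.
\item $(S(x)\circ S(y))[z]\ge c|z|^2I$ for almost every $(x,y)$ and all $z\in\R^n$.
\item $C$ equals a constant $C_0$ almost everywhere outside $\Omega$.
\item $|C(x)-C_0|\le c^{-1}d(x)^{2s}$ almost everywhere in $\Omega$.
\end{enumerate}
We call $C$ \emph{admissible} if it satisfies (A1) and (A2).

\begin{Rem}
Condition (A2) follows from (A1) if the values of $C$ commute, as isotropic tensors do. It also follows if the ratio of the extreme eigenvalues of $C(x)$ stays below a constant smaller than $(1+\sqrt2)^4\approx34$. Indeed, by the Kantorovich inequality each $S(x)$ then turns every element of $\mathbb S$ through an angle of at most some $\theta<\pi/4$.

If $\Omega$ is the interior of its closure and $C\in C^{2s+\eps}(\R^n)$ is constant in $\Omega_e$, as in \cite{CdHS}, then (A3) and (A4) hold by Taylor's formula.
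\end{Rem}

For admissible $C$ the form $B$ is symmetric and $B(u,u)$ is comparable to $[u]_s^2$. Hence for each $f\in H^s(\R^n)$ there is exactly one $u_f\in f+\widetilde H^s(\Omega)$ with $B(u_f,v)=0$ for all $v\in\widetilde H^s(\Omega)$. This is the solution of \eqref{direct}. The DN map is defined by $\langle\Lambda_Cf,g\rangle:=B(u_f,g)$.

\section{Reduction to a local system and the Alessandrini identity}\label{sec-red}

Assume (A1)--(A3). Put $T(x):=S(x)\circ S_0$ and
\[
N\phi(x):=\sigma_{T(x)}(\partial)\phi(x),\qquad\phi\in C^\infty(\R^n).
\]
Taking $y\in\Omega_e$ in (A2) gives $T(x)[z]\ge c|z|^2I$, so $N$ is a uniformly elliptic system in nondivergence form. Let $Z\phi\in\widetilde H^s(\Omega)$ be the solution of
\[
B(Z\phi,v)=\int v\cdot N\phi\qquad\text{for all }v\in\widetilde H^s(\Omega),
\]
and define the symmetric form
\[
\cP(\phi,\psi):=B(Z\phi,Z\psi)=\int_\Omega Z\phi\cdot N\psi .
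\]
Observe that $\cP(\phi,\phi)=0$ exactly when $N\phi=0$ almost everywhere in $\Omega$. Objects associated with $C_j$ carry the index $j$.

\begin{Lem}[Alessandrini identity]\label{alex}
Let $C_1,C_2$ satisfy (A1)--(A3) with the same $C_0$. For $f,g\in C_c^\infty(\Omega_e)$,
\[
\langle(\Lambda_{C_1}-\Lambda_{C_2})f,g\rangle=\int g\cdot qf-(\cP_1-\cP_2)(\Phi*f,\Phi*g),\qquad q(y):=\int_\Omega(K_1-K_2)(x,y)\,dx .
\]
\end{Lem}

\begin{proof}
For $x\in\Omega$ and $y\in\Omega_e$ we have $K(x,y)=k_{T(x)}(x-y)$. By Lemma \ref{riesz}, every $v\in\widetilde H^s(\Omega)$ satisfies
\[
B(f,v)=-\iint v(x)\cdot K(x,y)f(y)\,dy\,dx=-\int v\cdot N(\Phi*f).
\]
Therefore $u_f=f+Z(\Phi*f)$ and $\langle\Lambda_Cf,g\rangle=B(f,g)-\cP(\Phi*f,\Phi*g)$. Since $K_1=K_2$ when both points lie outside $\Omega$, we also have $B_1(f,g)-B_2(f,g)=\int g\cdot qf$.
\end{proof}

\begin{Pro}[Energy identity]\label{energy}
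If in addition \eqref{data} holds, then $\cP_1=\cP_2$ on $C^\infty(\R^n)$.
\end{Pro}

\begin{proof}
Choose disjoint open balls $W_1'\subset W_1$ and $W_2'\subset W_2$. Lemma \ref{alex} gives $(\cP_1-\cP_2)(\Phi*f,\Phi*g)=0$ for $f\in C_c^\infty(W_1')$ and $g\in C_c^\infty(W_2')$. For fixed $f$, the functional $h:\psi\mapsto(\cP_1-\cP_2)(\Phi*f,\psi)$ is a distribution supported in $\overline\Omega$, and $\Phi*h=0$ in $W_2'$. So $h=0$ by Lemma \ref{ucp}. Now fix $\psi$ and repeat the argument in the first variable, using $W_1'$.
\end{proof}

The second identity is linear in the unknown. It reflects the fact that constant displacements solve the equation in every medium.

\begin{Pro}[Linear identity]\label{linear}
Assume also (A4) if $W_1\cap W_2=\emptyset$. Then
\begin{equation}\label{lin}
\int_\Omega(N_1-N_2)\psi=0\qquad\text{for all }\psi\in C^\infty(\R^n).
\end{equation}
Consequently $D:=T_1-T_2$ satisfies $\sigma_{\widehat D(\xi)}(\xi)=0$ for all $\xi\in\R^n$.
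\end{Pro}

\begin{proof}
The last claim follows from \eqref{lin} with $\psi=ve^{-ix\cdot\xi}$. To prove \eqref{lin}, fix $e\in\R^n$.

\textbf{Step 1.} Suppose $W_1\cap W_2\ne\emptyset$. Lemma \ref{alex} and Proposition \ref{energy} give $q=0$ in $W_1\cap W_2$. In $\Omega_e$ we have $qe=\Phi*h$, where $h$ is the distribution $\psi\mapsto\int_\Omega e\cdot(N_1-N_2)\psi$. By Lemma \ref{ucp}, $h=0$.

\textbf{Step 2.} Suppose instead that (A4) holds. Choose scalar cutoffs $\chi_\eps\in C_c^\infty(\Omega)$ with $0\le\chi_\eps\le1$, $\chi_\eps=1$ where $d\ge\eps$, and $|\nabla^k\chi_\eps|\lesssim\eps^{-k}$. Considering the cases $d(x)\le2\eps$ and $d(x)>2\eps$, we find for $x\in\Omega$, uniformly in $\eps$,
\begin{equation}\label{cut}
\begin{split}
|\chi_\eps(x+h)-\chi_\eps(x)|&\lesssim\min\{1,|h|/d(x)\},\\
|\chi_\eps(x+h)+\chi_\eps(x-h)-2\chi_\eps(x)|&\lesssim\min\{1,|h|^2/d(x)^2\}.
\end{split}
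\end{equation}
We claim that for each of the two tensors
\begin{equation}\label{claim}
\int\chi_\eps e\cdot N\psi+\cP(\psi,\Phi*(\chi_\eps e))\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
Since $\cP_1=\cP_2$, subtracting the two limits gives \eqref{lin}.

Let $z:=Z\psi$ and $H:=S-S_0$, so that $|H|\lesssim d^{2s}$. Let $B_0,K_0,N_0$ correspond to the constant tensor $C_0$. By \eqref{pv}, $B_0(z,\chi_\eps e)=-\int z\cdot N_0(\Phi*(\chi_\eps e))$. Hence the expression in \eqref{claim} equals
\[
(B-B_0)(z,\chi_\eps e)+\int_\Omega z\cdot(N-N_0)(\Phi*(\chi_\eps e))=:I_1+I_2 .
\]
We have $|K-K_0|\lesssim(d(x)^{2s}+d(y)^{2s})|x-y|^{-n-2s}$. By \eqref{cut}, the integrand of $I_1$ is bounded by a constant times
\[
\frac{|z(x)-z(y)|}{|x-y|^{n/2+s}}\big(G(x,y)+G(y,x)\big),\qquad G(x,y):=\mathbf 1_\Omega(x)\,d(x)^{2s}\,\frac{\min\{1,|x-y|/d(x)\}}{|x-y|^{n/2+s}} .
\]
As $\|G\|_{L^2}^2\lesssim\int_\Omega d^{2s}<\infty$ and $\chi_\eps\to\mathbf 1_\Omega$ pointwise, dominated convergence gives
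\[
I_1\longrightarrow J:=\int_\Omega\int_{\R^n\setminus\Omega}z(x)\cdot k_{H(x)\circ S_0}(x-y)e\,dy\,dx .
\]
For $I_2$ we use \eqref{pv} at each $x\in\Omega$ with the frozen tensor $H(x)\circ S_0$. By \eqref{cut}, the integrand in $h$ has a majorant independent of $\eps$ whose integral is $\lesssim|H(x)|d(x)^{-2s}\lesssim1$. Dominated convergence gives $I_2\to-J$, which proves \eqref{claim}.
\end{proof}

\section{Pointwise determination up to a scalar factor}\label{sec-point}

For $S>0$ and real $\xi\ne0$ the matrix $\kappa_S(\xi)$ is positive definite by \eqref{gram}. We can thus define
\[
F_S(\xi):=\tau_S(\xi)\kappa_S(\xi)^{-1}\tau_S(\xi).
\]
This function does not change when $S$ is multiplied by a positive number.

\begin{Lem}[Localization]\label{blowup}
If $\cP_1=\cP_2$, then $F_{S_1(x)}=F_{S_2(x)}$ for almost every $x\in\Omega$.
\end{Lem}

\begin{proof}
Let $x_0\in\Omega$ be a Lebesgue point of $S_1$ and $S_2$, and let $S$ be either of them. Choose a sequence $\rho\to0$ along which $S_j(x_0+\rho x)\to S_j(x_0)$ for almost every $x$ and $j=1,2$. Denote by $B^\rho,N^\rho$ the form and operator with coefficient $S(x_0+\rho\,\cdot)$, and by $B^\circ,N^\circ$ those with the constant coefficient $S(x_0)$. For $\phi\in C_c^\infty(\R^n)$ set
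\[
\phi_\rho(x):=\rho^{2-s-n/2}\phi\Big(\frac{x-x_0}\rho\Big),\qquad z_\rho(x):=\rho^{n/2-s}(Z\phi_\rho)(x_0+\rho x).
\]
A change of variables gives
\[
B^\rho(z_\rho,v)=\int v\cdot N^\rho\phi\quad\text{for }v\in\widetilde H^s(\rho^{-1}(\Omega-x_0)),\qquad \cP(\phi_\rho,\phi_\rho)=\int z_\rho\cdot N^\rho\phi .
\]
The functions $N^\rho\phi$ are uniformly bounded, have support in a fixed compact set, and converge almost everywhere. Hence they converge to $N^\circ\phi$ in $L^{2n/(n+2s)}$. Taking $v=z_\rho$ and using (A2) and the Sobolev inequality, we see that $z_\rho$ is bounded in $\dot H^s$. Let $z$ be a weak limit of a subsequence.

Any $v\in C_c^\infty(\R^n)$ is an allowed test function for small $\rho$. By dominated convergence,
\[
k_{S(x_0+\rho x)\circ S(x_0+\rho y)}(x-y)\,(v(x)-v(y))\,|x-y|^{n/2+s}
\]
converges strongly in $L^2(\R^{2n})$, while $(z_\rho(x)-z_\rho(y))|x-y|^{-n/2-s}$ converges weakly. Thus $B^\circ(z,v)=\int v\cdot N^\circ\phi$. By \eqref{pv} this means $c_0|\xi|^{2s-2}\kappa_{S(x_0)}\hat z=-\tau_{S(x_0)}\hat\phi$. In particular $z$ does not depend on the subsequence, and
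\[
\cP(\phi_\rho,\phi_\rho)\longrightarrow\int z\cdot N^\circ\phi=\frac1{(2\pi)^nc_0}\int|\xi|^{2-2s}\,\overline{\hat\phi(\xi)}\cdot F_{S(x_0)}(\xi)\hat\phi(\xi)\,d\xi .
\]
The limits for $S_1$ and $S_2$ agree for all $\phi$. Since the matrices $F$ are real, symmetric and even in $\xi$, polarization gives the claim.
\end{proof}

\begin{Lem}[Rigidity of regular tensors]\label{rigid}
Let $S_1,S_2\in\T$ be positive definite with $(S_j\circ S_0)[z]>0$ for real $z\ne0$. If $S_1^2$ is regular and $F_{S_1}=F_{S_2}$, then $S_2$ is a multiple of $S_1$.
\end{Lem}

\begin{proof}
Write $\tau_j,\kappa_j$ for $\tau_{S_j},\kappa_{S_j}$, where $j=0,1,2$.

\textbf{Step 1.} Suppose that $\det\tau_1$ and $\tr(\adj\tau_1\,\kappa_1)$ are coprime. The rational matrix $V:=\tau_1^{-1}\tau_2$ is homogeneous of degree $0$. Inverting $F_{S_1}=F_{S_2}$ gives $V^T\kappa_1V=\kappa_2$. Write $V=Y/\omega$, where the polynomial $\omega$ and the entries of the polynomial matrix $Y$ have no common factor. Then
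\[
\tau_1Y=\omega\tau_2,\qquad Y^T\kappa_1Y=\omega^2\kappa_2 .
\]
Suppose that $\omega$ has an irreducible factor $\pi$. On a Zariski dense subset of $\{\pi=0\}\subset\mathbb C^n$ the matrix $Y$ has a nonzero column $v$, and there $\tau_1v=0$ and $v\cdot\kappa_1v=0$. Hence $\det\tau_1=0$. Moreover $\adj\tau_1$ is a multiple of $v\otimes v$: it vanishes if the kernel of $\tau_1$ has dimension at least two, and otherwise it is symmetric with columns in the span of $v$. So $\tr(\adj\tau_1\,\kappa_1)=0$ as well. Thus $\pi$ divides both polynomials, a contradiction.

It follows that $V$ is a polynomial, and so it is a constant real matrix. Lemma \ref{tensors}(b) gives $S_2\circ S_0=rS_1\circ S_0$, that is, $S_2=rS_1$.

\textbf{Step 2.} Suppose that $S_1$ is a multiple of $S_0$. Then $F_{S_2}=\kappa_0$, or equivalently $\kappa_2=\tau_2\kappa_0^{-1}\tau_2$. Fix a real unit vector $\xi$, and let $M:=\kappa_0^{-1}\tau_2$ and $E:=X_{S_2}-X_{S_0}M$. Since $M\kappa_0^{-1}$ is symmetric, \eqref{gram} gives
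\[
\tr(\kappa_0^{-1}E^TE)=\tr(\kappa_0^{-1}\kappa_2)-\tr(\kappa_0^{-1}\tau_2\kappa_0^{-1}\tau_2)=0 .
\]
So $E=0$, which means $S_2(v\odot z)=S_0(Mv\odot z)$ for all $v,z$. By symmetry $Mv\odot z=v\odot Mz$. Applied to eigenvectors of the diagonalizable matrix $M$, this shows that $M$ is scalar. Hence $S_2$ is a multiple of $S_0$.
\end{proof}

\begin{Lem}[Regular tensors are generic]\label{generic}
There is a nonzero homogeneous real polynomial $\mathcal R$ on $\T$, depending only on $n,s,C_0$, such that $S^2$ is regular whenever $S>0$ and $\mathcal R(S)\ne0$.
\end{Lem}

\begin{proof}
Regard $p:=\det\tau_S(\xi)$ and $p':=\tr(\adj\tau_S(\xi)\,\kappa_S(\xi))$ as polynomials in $(S,\xi)$.

\textbf{Step 1.} We show that $p$ is irreducible. Fix $\xi\in\mathbb C^n\setminus\{0\}$. For $T=a\otimes a\otimes a\otimes a$ with $a\in\R^n$,
\[
\sigma_T(\xi)=\big((\xi\cdot\xi)|a|^2+2s(a\cdot\xi)^2\big)\,a\otimes a,
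\]
and the scalar factor is nonzero for generic $a$. So the linear map $S\mapsto\tau_S(\xi)$ is onto the symmetric matrices over $\mathbb C$, and also over $\R$ if $\xi$ is real. The determinant of a generic symmetric matrix is irreducible, hence so is $p(\cdot,\xi)$. In any factorization of $p$ the factors are homogeneous in $S$ and in $\xi$, so one of them is independent of $S$. That factor has no zero in $\mathbb C^n\setminus\{0\}$, and is therefore constant.

\textbf{Step 2.} We show that $p$ does not divide $p'$. Fix real unit vectors $\xi,v$. The subspace $\mathcal L:=\{S\in\T:\tau_S(\xi)v=0\}$ has codimension $n$, and for generic $S\in\mathcal L$ the kernel of $\tau_S(\xi)$ is spanned by $v$. By \eqref{gram}, $v\cdot\kappa_S(\xi)v=0$ implies $S(v\odot v)=0$. The latter condition defines a subspace of codimension $n(n+1)/2>n$. Thus a generic $S\in\mathcal L$ has $p=0$ and $p'\ne0$.

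\textbf{Step 3.} Consider the resultant of $p$ and $p'$ as polynomials of formal degree $2n$ in $\xi_1$. It is a nonzero polynomial in $(S,\xi_2,\dots,\xi_n)$, because $p,p'$ are coprime and $p(\cdot,e_1)\not\equiv0$. It is homogeneous in $S$. It vanishes identically in $\xi_2,\dots,\xi_n$ whenever $p(S,\cdot)$ and $p'(S,\cdot)$ have a common factor. We take for $\mathcal R$ any of its nonzero coefficients.
\end{proof}

\begin{Rem}
Almost everywhere regularity is also generic among tensor fields. Let $C$ satisfy (A1)--(A3), let $\mathcal R(H)\ne0$, and let $b$ be bounded and measurable, positive in $\Omega$ and zero elsewhere. Then $(C^{1/2}+tbH)^2$ satisfies (A1)--(A3) for small $|t|$, and it is regular almost everywhere for all but countably many such $t$. Indeed, for $x\in\Omega$ the polynomial $t\mapsto\mathcal R(S(x)+tb(x)H)$ has degree exactly $\deg\mathcal R$. The measures of the sets $\{x\in\Omega:\mathcal R(S+tbH)=0\}$ therefore sum over $t$ to at most $|\Omega|\deg\mathcal R$.
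\end{Rem}

\section{The scalar factor and proof of the main theorems}\label{sec-proof}

The next lemma removes the remaining scalar ambiguity.

\begin{Lem}\label{factor}
Let $C_1,C_2$ satisfy (A1)--(A3) with the same $C_0$, and suppose that \eqref{lin} holds and $S_2=rS_1$ for a scalar function $r$. If $n\le4$, or $s\le1/2$, or $C_1|_\Omega$ extends continuously to $\overline\Omega$, then $r=1$ almost everywhere.
\end{Lem}

\begin{proof}
The function $r-1$ is bounded and vanishes outside $\Omega$. Let $m:=(r-1)\overline{T_1}$. Taking the trace in Proposition \ref{linear} and using \eqref{swap}, we get
\begin{equation}\label{tr}
|\xi|^2\tr\hat m(\xi)+2s\,\xi\cdot\hat m(\xi)\xi=0 .
\end{equation}
In an orthonormal basis starting with $\xi/|\xi|$, the first diagonal entry of $\hat m(\xi)$ is $-\frac1{2s}\tr\hat m$, and the other $n-1$ add up to $(1+\frac1{2s})\tr\hat m$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
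\[
\|m\|_{L^2}^2\ge\gamma\,\|\tr m\|_{L^2}^2,\qquad \gamma:=\frac1{4s^2}+\frac1{n-1}\Big(1+\frac1{2s}\Big)^2 .
\]
If $n\le4$ or $s\le1/2$, then $\gamma\ge1$. On the other hand $\overline{T_1}$ is positive definite, so $|m|<|\tr m|$ wherever $r\ne1$. Hence $r=1$ almost everywhere.

In the continuous case let $a:=(\tr\overline{T_1})I+2s\overline{T_1}$. Then \eqref{tr} says that $\int_\Omega(r-1)\,a:\nabla^2\varphi=0$ for all smooth scalar $\varphi$. Extend $a|_\Omega$ to a continuous positive definite matrix function on the closure of an open ball containing $\overline\Omega$. By \cite[Theorem 9.15]{GT}, the equation $a:\nabla^2\varphi=r-1$ has an $H^2$ solution in this ball. Approximating it by smooth functions gives $\int_\Omega(r-1)^2=0$.
\end{proof}

For $w\in L^2(\R^n)$ let $N^*w$ be the distribution $\phi\mapsto\int w\cdot N\phi$. We use the classical fact that distributional solutions of an elliptic system with analytic coefficients are smooth, and hence analytic \cite{MN}.

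\begin{Lem}\label{holmgren}
Let $C$ be piecewise analytic and satisfy (A1)--(A3). Let $Q$ be empty or a closed ball contained in one of the pieces $D_k$. If $w\in L^2(\R^n)$ has compact support and $N^*w=0$ outside $Q$, then $w=0$ outside $Q$.
\end{Lem}

\begin{proof}
The function $w$ is analytic in each of the connected sets $D_k\setminus Q$. Call $D_k$ \emph{active} if $w\not\equiv0$ there. Active pieces are bounded. Suppose that there are some, and let $A$ be the union of their closures. Then $A$ is compact with nonempty interior, so $\partial A$ has positive $(n-1)$-dimensional Hausdorff measure.

Each $D_k$ has density $1/2$ at almost every point of its boundary. Hence some $x\in\partial A$ lies in the closure of exactly two pieces, an active one $D_k$ and an inactive one. Near $x$ we have $w=0$ almost everywhere outside $D_k$. So in a ball around $x$, $w$ solves the adjoint system whose coefficients are the analytic extensions of those in $D_k$. This system is elliptic if the ball is small. Thus $w$ is analytic in the ball and vanishes on an open part of it. It follows that $w=0$ near $x$, and so $D_k$ is not active, a contradiction.
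\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{energy} and \ref{linear}, we have $\cP_1=\cP_2$ and \eqref{lin}.

\textbf{Case (i).} Lemmas \ref{blowup} and \ref{rigid} give $S_2=rS_1$ almost everywhere, and Lemma \ref{factor} gives $r=1$.

\textbf{Case (ii).} Let $Q\subset\Omega\cap D_k$ be a closed ball, and let $u\in C_c^\infty(\R^n)$ be supported in $Q$. For all smooth $\phi$,
\[
\Big|\int u\cdot N_2\phi\Big|^2=|B_2(u,Z_2\phi)|^2\le B_2(u,u)\,\cP_2(\phi,\phi)=B_2(u,u)\,B_1(Z_1\phi,Z_1\phi).
\]
So $Z_1\phi\mapsto\int u\cdot N_2\phi$ is a well-defined bounded functional on a subspace of the Hilbert space $(\widetilde H^s(\Omega),B_1)$. Representing it, we find $w\in\widetilde H^s(\Omega)$ with
\[
\int w\cdot N_1\phi=\int u\cdot N_2\phi\qquad\text{for all smooth }\phi .
\]
By Lemma \ref{holmgren}, $w$ is supported in $Q$. Since $u$ was arbitrary,
\begin{equation}\label{kernel}
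N_1\phi=0\text{ in }Q\quad\Longrightarrow\quad N_2\phi=0\text{ almost everywhere in }Q .
\end{equation}

Regard $N_j(x)$ as a linear map from Hessians of vector fields onto $\R^n$, and fix $x_0\in\Omega\cap D_k$. Every element of $\ker N_1(x_0)$ is the Hessian at $x_0$ of a local analytic solution of $N_1\phi=0$. To see this, apply the Cauchy--Kovalevskaya theorem on a hyperplane through $x_0$, with the Cauchy data of the quadratic polynomial having that Hessian. The second normal derivative at $x_0$ is then forced by the equation.

By continuity, the Hessians of finitely many such solutions form a basis of $\ker N_1(x)$ for all $x$ in a small closed ball $Q$ around $x_0$. We cut these solutions off outside a neighbourhood of $Q$ and apply \eqref{kernel}. This gives $\ker N_1(x)\subset\ker N_2(x)$ for almost every $x\in Q$, and hence for almost every $x\in\Omega$. Therefore $\sigma_{T_2(x)}=M(x)\sigma_{T_1(x)}$ for a real matrix $M(x)$. After transposing, Lemma \ref{tensors}(b) yields $S_2=rS_1$.

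Now \eqref{lin} says that $N_1^*((r-1)e)=0$ in $\R^n$ for every $e\in\R^n$. Lemma \ref{holmgren} with $Q=\emptyset$ gives $r=1$.

\textbf{Case (iii).} Here $T_1(x)$ is isotropic. If $\zeta\cdot\zeta=\zeta\cdot v=0$, the polynomial $\phi=(\zeta\cdot x)^2v$ satisfies $N_j\phi=4s\,T_j(x)[\zeta]v$, and so $N_1\phi=0$. Applying $\cP_1=\cP_2$ to the real and imaginary parts of $\phi$ gives $N_2\phi=0$ almost everywhere in $\Omega$. These polynomials span a finite-dimensional space, so one null set serves for all of them.

By Lemma \ref{tensors}(c), $D=T_1-T_2$ has the form $D(x)[\xi]=\alpha(x)|\xi|^2I+\beta(x)\,\xi\otimes\xi$, where $\alpha,\beta$ are bounded and vanish outside $\Omega$. Proposition \ref{linear} becomes
\[
\big((n+2s)\hat\alpha+\hat\beta\big)|\xi|^2I+2s\,\hat\beta\,\xi\otimes\xi=0 .
\]
As $n\ge2$, this forces $\alpha=\beta=0$. By Lemma \ref{tensors}(a), $T_1=T_2$, and so $S_1=S_2$.
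\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $u_j$ be the solution for $C_j$ with datum $f$, and let $H:=S_1-S_2$. Outside $\Omega$ both the solutions and the tensors agree. Testing with $g\in C_c^\infty(U_a)$ therefore gives $(\Lambda_{C_1}-\Lambda_{C_2})f=qf-h$ in $U_a$, where
\[
q(y):=\int_\Omega k_{R_a\circ H(x)}(x-y)\,dx,\qquad h(y):=\int_\Omega\big(K_1(x,y)u_1(x)-K_2(x,y)u_2(x)\big)\,dx .
\]
Both $q$ and $h$ are real analytic in $U_a$, since $S_j(y)=R_a$ there. The ball on which $f=0$ shows that $h=0$ in $U_a$. The balls on which $f=e_i$ then show that $q=0$ in $U_a$.

By Lemma \ref{riesz}, $q$ is the convolution of $\Phi$ with the matrix distribution, supported in $\overline\Omega$, whose Fourier transform is $-\sigma_{R_a\circ\widehat H(\xi)}(\xi)$. This distribution vanishes by Lemma \ref{ucp}. Since the $R_a$ span $\T$,
\[
\sigma_{R\circ\widehat H(\xi)}(\xi)=0\qquad\text{for all }R\in\T,\ \xi\in\R^n .
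\]
Fix $\xi\ne0$, choose $R=\operatorname{Re}\widehat H(\xi)$ and take real parts. We obtain $\sigma_{R^2}(\xi)=0$, and so $R=0$ by \eqref{gram}. The same argument applies to $\operatorname{Im}\widehat H(\xi)$. Hence $H=0$.
\end{proof}

\begin{Rem}\label{open}
We do not know whether Theorem \ref{main} holds without any of (i)--(iii). Localization alone cannot prove this in all dimensions, because Lemma \ref{rigid} fails for some tensors that are not regular.

Let $n\ge4$ be even and let $C_0$ be the identity of $\mathbb S$. For an antisymmetric matrix $J$ with $J^2=-I$, let $\mathcal JX:=JXJ^T$ and $S:=\mathrm{Id}+t\mathcal J$, where $0<t<1$. For $|\xi|=1$,
\[
\sigma_{\mathrm{Id}}=aI+s\,\xi\otimes\xi,\qquad\sigma_{\mathcal J}=-\tfrac12I-s\,J\xi\otimes J\xi,\qquad a:=\tfrac{n+1}2+s .
\]
Thus $F_S(\xi)$ acts as the scalar $(a-tb)^2/(a(1+t^2)-2tb)$ with $b=b_1:=\frac12$ on $\{\xi,J\xi\}^\perp$, and with $b=b_2:=\frac12+s$ on $J\xi$. The two values coincide when
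\[
\frac{2t}{1+t^2}=\frac{a(b_1+b_2)}{a^2+b_1b_2},
\]
which has a solution $t\in(0,1)$. For this $t$ the function $F_S$ does not depend on $J$, although the tensors $S$ are in general not proportional. This is not a counterexample to uniqueness: piecewise constant media made of these tensors are covered by case (ii).
\end{Rem}

\end{document}
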